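\documentclass[a4paper,12pt]{amsart}

\usepackage{algorithmic,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{mathptmx}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\DeclareMathOperator{\rem}{rem}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\odd}{odd}

\begin{document}

\title[Parity and unimodular triangulation]{A parity argument gives polynomial-size vectors for the unimodular triangulation of simplicial cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Von Thaden proved that a simplicial $d$-cone of multiplicity $\mu$ has a unimodular triangulation by vectors of length at most $\mu^{f(d)}$ with $f(d)\in O(d)$. We give a short, self-contained proof that needs no estimate for the distribution of primes. It yields the bound $\frac d4\,\mu^{2\log_2 d+\log_2 3}$, which implies von Thaden's explicit bound and lowers the exponent to $O(\log d)$.
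\end{abstract}

\maketitle

\section{Introduction}

Resolving the singularities of a toric variety amounts to triangulating cones into unimodular subcones, and the same task occurs in commutative algebra and integer programming. Such triangulations always exist. The quantitative question is how long their generators have to be. Let $C\subset\RR^d$, $d\ge2$, be a simplicial $d$-cone with primitive generators $v_1,\dots,v_d\in\ZZ^d$ and multiplicity $\mu=\mu(C)=|\det(v_1,\dots,v_d)|>1$. Let $\Delta_C$ be the convex hull of $0,v_1,\dots,v_d$. The \emph{length} of $x\in C$ is the least $t\ge0$ with $x\in t\Delta_C$.

Bruns and Gubeladze \cite[Theorem 4.1]{BG02} bounded the necessary length by a function exponential in $\mu$. Bruns and von Thaden \cite{BvT17} reached $\mu^{O(\log\mu)}$ for fixed $d$ and asked for a polynomial bound. Von Thaden \cite[Corollaries 5.3 and 5.4]{vT19} then obtained
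\begin{equation}\label{old}
\frac d4\cdot\mu^{\gamma d+2\ld(d)+\kappa},
\end{equation}
where $\ld=\log_2$, $\gamma=\frac12\cdot1.25506\cdot\ld(3/2)\ld(e)\approx0.53$ and $\kappa=\frac32\ld(3/2)\approx0.88$. His proof first removes the large prime factors of the multiplicities, using the Rosser--Schoenfeld estimate for the prime counting function. It then removes the remaining primes one at a time, by a transfer lemma and the main theorem of \cite{BvT17}. We prove \eqref{old} with $\gamma d+\kappa$ replaced by the smaller number $\ld(3)$. Our proof uses a single sequence of stellar subdivisions and one quantity that never increases along it. None of the three results just named is needed.

The elementary devices we use come from \cite{BvT17}: subdividing by half sums of generators (Theorem 2.1 there), adding multiples of generators to create factors $2$ (Lemma 2.3), and counting the multiples of an element of prime order (Lemma 2.6). We prove what we need of them. The new point is the set to which the count is applied. In \cite{BvT17,vT19} one avoids the odd primes, which the count allows in all coordinates only if the order is exponentially large in $d$. We avoid the multiples of a power of $2$ just above $d$, and this is possible for every prime order. Creating factors $2$ then requires only coefficients below $d$, however large $\mu$ is. Remark 2.4 of \cite{BvT17} anticipates that a saving at this step would be decisive. Our weight $\omega$ plays the role of the function $\phi$ of \cite{BvT17,vT19}.

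More is known if the subcones may overlap. An algorithm of Chirkov, described in \cite[Section 2]{GC}, alternates between making the determinant even and halving it, and gives a unimodular cover by vectors of length at most $d\mu^2$. Covers even admit a bound independent of $\mu$ \cite[Theorem 3.24]{BG09}. These constructions do not produce triangulations. Our terminology is that of \cite{BG09}.

\section{Auxiliary results}

Let $h$ be the linear form with $h(v_1)=\dots=h(v_d)=1$, so that $h(x)$ is the length of $x\in C$. On every ray of a triangulation of $C$ we keep a nonzero integral vector, called its \emph{generator}. It need not be primitive. For a $d$-cone $D$ of the triangulation with generators $w_1,\dots,w_d$ we put
$$
m(D)=|\det(w_1,\dots,w_d)|,\qquad s(D)=h(w_1)+\dots+h(w_d).
$$
Thus $m(C)=\mu$ and $s(C)=d$. If $m(D)=1$, then $D$ is unimodular and its Hilbert basis is $\Hilb(D)=\{w_1,\dots,w_d\}$.

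We recall stellar subdivision (see \cite[\S11.1]{CLS}). Let $x=\sum q_iw_i\in D$ be a nonzero integral vector, and set $q=\max_i q_i$. Any $d$-cone $E$ of the triangulation that contains $x$ meets $D$ in a common face, so all $w_i$ with $q_i>0$ are generators of $E$. Replace each such $E$ by the cones $E_i$, $q_i>0$, where $E_i$ arises from $E$ by exchanging $w_i$ for $x$. The result is again a triangulation of $C$. We call the $E_i$ the \emph{children} of $E$. This includes the case of a single positive $q_i$, in which only the generator of one ray changes. Since the determinant is multilinear and $h$ is linear and nonnegative on $C$, we have
\begin{equation}\label{step}
m(E_i)=q_i\,m(E),\qquad h(x)\le q\,s(E),\qquad s(E_i)\le(1+q)\,s(E).
\end{equation}

The first lemma lets the coefficients of a subdividing vector avoid any sufficiently sparse set.

\begin{lemma}\label{avoid}
Let $p$ be a prime dividing $m(D)$, and let $B\subset\{1,\dots,p-1\}$ satisfy $|B|<(p-1)/d$. Then there is a vector
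$$
y=\frac1p\sum_{i=1}^d t_iw_i\in\ZZ^d\setminus\{0\},\qquad t_i\in\{0,\dots,p-1\}\setminus B.
$$
\end{lemma}

\begin{proof}
The group $\ZZ^d/(\ZZ w_1+\dots+\ZZ w_d)$ has order $m(D)$, so it contains an element of order $p$. Represent it by $\frac1p\sum z_iw_i$ with integers $0\le z_i<p$. Writing $a\rem p$ for the remainder of $a$ modulo $p$, we obtain nonzero integral vectors
$$
\frac1p\sum_{i=1}^d(jz_i\rem p)\,w_i,\qquad j=1,\dots,p-1.
$$
As $j$ varies, $jz_i\rem p$ is either always $0$ or takes each of the values $1,\dots,p-1$ once. So each index $i$ rules out at most $|B|$ values of $j$. Since $d|B|<p-1$, some $j$ remains.
\end{proof}

A positive rational number is uniquely of the form $r=2^au$, where $a\in\ZZ$ and $u$ is a quotient of odd integers. We write $\odd(r)=u$. The next lemma supplies all our subdividing vectors.

\begin{lemma}\label{vector}
If $m(D)>1$, then $D$ contains a nonzero integral vector $x=\sum q_iw_i$ such that
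\begin{enumerate}
\item[(a)] if $m(D)$ is even, every nonzero $q_i$ equals $1/2$;
\item[(b)] if $m(D)$ is odd, every nonzero $q_i$ satisfies $q_i<d$ and $\odd(q_i)<1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply Lemma \ref{avoid} with $p=2$ and $B=\emptyset$.

For (b), let $p$ be any prime divisor of $m(D)$, and let $k$ be the power of $2$ with $d<k\le2d$. The set $B$ of multiples of $k$ in $\{1,\dots,p-1\}$ has at most $(p-1)/k<(p-1)/d$ elements. Take $y$ from Lemma \ref{avoid}, and write each nonzero $t_i$ as $b_iu_i$ with $b_i$ a power of $2$ and $u_i$ odd. Since $k\nmid t_i$, we have $b_i\le k/2\le d$. The vector
$$
x=\sum_{t_i\ne0}b_iw_i-y=\sum_{t_i\neq0}q_iw_i,\qquad q_i=b_i\cdot\frac{p-u_i}{p},
$$
is integral, and $0<q_i<d$ whenever $t_i\ne0$. Both $p$ and $u_i$ are odd, so $p-u_i$ is even, and $\odd(q_i)\le(p-u_i)/(2p)<1/2$.
\end{proof}

\section{The algorithm}

We subdivide by the vectors of Lemma \ref{vector} for as long as this is possible. The order in which the cones are treated does not matter for the bound.

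\medskip
\noindent\hrulefill

\noindent\textbf{Parity triangulation -- PT}
\vspace{-2mm}

\noindent\hrulefill
\begin{algorithmic}[1]
\REQUIRE The cone $C$ with generators $v_1,\dots,v_d$
\ENSURE A unimodular triangulation $T$ of $C$
\STATE $T:=\{C\}$
\WHILE{some $D\in T$ has $m(D)>1$}
\STATE choose $x\in D$ as in Lemma \ref{vector}
\STATE replace every $E\in T$ that contains $x$ by its children
\ENDWHILE
\STATE Return $T$
\end{algorithmic}
\vspace{-2mm}
\noindent\hrulefill
\medskip

Line 4 is a stellar subdivision of the whole of $T$, so $T$ is a triangulation of $C$ at every stage. A step of type (b) can increase $m$, but it divides the odd part of $m$ by more than $2$. To prove termination and the length bound, we therefore give more weight to the odd part.

\section{Bounds for unimodular triangulation}

\begin{definition}
Set $c=\ld\bigl(2d(d+1)\bigr)$. The \emph{weight} of a positive rational number $r$ is
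$$
\omega(r)=r\cdot\odd(r)^{c-1}.
$$
\end{definition}

Clearly $\omega(rr')=\omega(r)\omega(r')$. For a positive integer $n$ we have $n\le\omega(n)\le n^c$, and $\omega(n)=n^c$ if $n$ is odd.

\begin{lemma}\label{monotone}
If $E_i$ is a child of $E$ in the PT algorithm, then
$$
\omega(m(E_i))\le\tfrac12\,\omega(m(E))
\qquad\text{and}\qquad
s(E_i)\,\omega(m(E_i))\le s(E)\,\omega(m(E)).
$$
\end{lemma}

\begin{proof}
By \eqref{step} it suffices to show that $\omega(q_i)\le1/2$ and $(1+q)\,\omega(q_i)\le1$. In case (a) of Lemma \ref{vector} we have $q=\omega(q_i)=1/2$. In case (b) we have $q<d$ and $\omega(q_i)<d\cdot2^{1-c}=1/(d+1)$.
\end{proof}

\begin{theorem}\label{main}
Let $C\subset\RR^d$, $d\ge2$, be a simplicial $d$-cone of multiplicity $\mu>1$. The PT algorithm terminates with a unimodular triangulation $C=D_1\cup\dots\cup D_t$ such that, for all $i$,
$$
\Hilb(D_i)\subset\Bigl(\frac d4\cdot\mu^{c}\Bigr)\Delta_C,\qquad c=\ld\bigl(2d(d+1)\bigr).
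$$
\end{theorem}

\begin{proof}
A cone has at most $d$ children. Since $\omega(m(E))\ge1$ for every cone $E$, the first inequality of Lemma \ref{monotone} allows at most $\ld(\omega(\mu))$ generations of descendants of $C$. Every pass through the loop creates a new descendant, so the algorithm stops. At that point all cones have $m=1$ and are unimodular.

By the second inequality, every cone $D$ that occurs satisfies
$$
s(D)\,\omega(m(D))\le s(C)\,\omega(\mu)\le d\mu^c.
$$
Hence, by \eqref{step}, the vector $x\in D$ chosen in line 3 has length
$$
h(x)\le q\,s(D)\le\frac{q}{\omega(m(D))}\cdot d\mu^c.
$$
The fraction is at most $1/4$. Indeed, in case (a) we have $q=1/2$ and $\omega(m(D))\ge2$, and in case (b) we have $q<d$ and $\omega(m(D))=m(D)^c>2^c>4d$. Every element of $\Hilb(D_i)$ is either such a vector $x$ or one of $v_1,\dots,v_d$, and the latter have length $1\le\frac d4\mu^c$.
\end{proof}

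Both forms of von Thaden's theorem follow.

\begin{corollary}
The triangulation of Theorem \ref{main} satisfies, for all $i$,
$$
\Hilb(D_i)\subset\Bigl(\frac d4\cdot\mu^{2\ld(d)+\ld(3)}\Bigr)\Delta_C
\subset\Bigl(\frac d4\cdot\mu^{\gamma d+2\ld(d)+\kappa}\Bigr)\Delta_C.
$$
In particular, $\Hilb(D_i)\subset\mu^{f(d)}\Delta_C$ with $f(d)=3\ld(d)+\ld(3)\in O(\log d)$.
\end{corollary}

\begin{proof}
For $d\ge2$ we have $2d(d+1)\le3d^2$ and $\ld(3)<1.6<\gamma d+\kappa$. Moreover, $d\le\mu^{\ld(d)}$ because $\mu\ge2$.
\end{proof}

\begin{remark}
If one only wants an exponent in $O(d)$, Lemma \ref{avoid} alone suffices. Let $p$ be any prime divisor of $m(D)$, and let $B$ consist of the integers $t$ with $0<p-t<p/(d+1)$. Then $|B|\le(p-1)/(d+1)$, so the lemma gives a vector $y$ whose coefficients are all at most $d/(d+1)$. Use $y$ in line 3. By \eqref{step}, passing to a child multiplies $m$ by at most $d/(d+1)$ and $s$ by at most $2$. There are thus at most $\ln\mu/\ln(1+1/d)\le(d+1)\ln\mu$ generations, and all generators have length at most $d\mu^{(d+1)\ln2}$. Since $\ln2>\gamma$, this variant does not give the explicit bound \eqref{old} for large $d$.
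\end{remark}

\end{document}
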